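\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\hdiv}{\widehat{\operatorname{div}}\,}
\numberwithin{equation}{section}

\title[Minimizing properties of quasi-local energy]{An elementary proof of the minimizing properties\\ of quasi-local energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Wang--Yau energy of a surface in spacetime depends on an isometric embedding into the Minkowski space, and the mass is found by minimizing over embeddings. Chen, Wang and Yau showed that a critical embedding is a local minimum if its mean curvature vector is longer than the physical one. Their proof rests on Jang's equation and the positivity of quasi-local energy. We give a proof that uses neither. The second variation is computed directly, and its sign is obtained from Reilly's formula for two harmonic functions on a convex body in $\R^3$. We also give short proofs of their comparison theorem and of their global theorem in axial symmetry.
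\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a surface in a spacetime $N$, subject throughout to the following assumption. No energy condition on $N$ is needed.

\begin{assumption}
$\Sigma$ is an embedded spacelike 2-sphere whose mean curvature vector $H$ is spacelike, so that $|H|>0$.
\end{assumption}

Write $\sigma$ for the induced metric, and $\nabla$, $\Delta$, $dv$ for its covariant derivative, Laplacian and area form. Complete $e_3=-H/|H|$ to an orthonormal normal frame by a future timelike vector $e_4$, and put $\alpha_H=\langle\nabla^N e_3,e_4\rangle$. Fix a future unit timelike vector $T_0\in\R^{3,1}$ and identify $T_0^\perp$ with $\R^3$.

\begin{notation}
$\mathcal C$ is the set of smooth functions $\tau$ on $\Sigma$ for which $\hat\sigma=\sigma+d\tau\otimes d\tau$ has positive Gauss curvature. For $\tau\in\mathcal C$, the solution of Weyl's problem \cite{n,p} gives a smooth isometric embedding $\widehat X_\tau$ of $\hat\sigma$ onto a strictly convex surface $\widehat\Sigma_\tau\subset\R^3$, unique up to congruence. Its outward normal, second fundamental form, mean curvature and area form are $\nu$, $\hat h>0$, $\widehat H$ and $d\hat v$. The map $X_\tau=\widehat X_\tau+\tau T_0$ embeds $\sigma$ isometrically into $\R^{3,1}$, with image $\Sigma_\tau$ and mean curvature vector $H_\tau=\Delta X_\tau$.
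\end{notation}

The quasi-local energy of Wang and Yau \cite{wy1,wy2} is the functional $E(\Sigma,\tau)=M(\tau)-P(\Sigma,\tau)$ on $\mathcal C$, where
\begin{equation}\label{energy}
M(\tau)=\int_\Sigma\widehat H\,d\hat v,\qquad
P(\Sigma,\tau)=\int_\Sigma\big[w|H|\cosh\theta-(d\theta+\alpha_H)(\nabla\tau)\big]dv,
\end{equation}
$w=\sqrt{1+|\nabla\tau|^2}$ and $\sinh\theta=-\Delta\tau/(w|H|)$. Its critical points are the solutions of the optimal embedding equation. If $H_{\tau_0}$ is spacelike, then $\Sigma_{\tau_0}\subset\R^{3,1}$ can itself serve as the physical surface, and this defines $E(\Sigma_{\tau_0},\tau)$.

The following three theorems are due to Chen, Wang and Yau \cite{cwy}.

\begin{theorem}\label{comparison}
Let $\tau_0\in\mathcal C$ be a critical point of $E(\Sigma,\cdot)$ with $|H_{\tau_0}|>|H|$. Then every $\tau\in\mathcal C$ satisfies
\[E(\Sigma,\tau)\ge E(\Sigma,\tau_0)+E(\Sigma_{\tau_0},\tau),\]
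with equality exactly when $\tau-\tau_0$ is constant.
\end{theorem}

The central one is the local minimizing property. The topology is left unspecified in \cite{cwy}. We use $C^{2,\gamma}$, for any fixed $0<\gamma<1$.

\begin{theorem}\label{local}
Let $\tau_0\in\mathcal C$ be a critical point of $E(\Sigma,\cdot)$ with $|H_{\tau_0}|>|H|$. Then $E(\Sigma,\tau)\ge E(\Sigma,\tau_0)$ for all smooth $\tau$ in a $C^{2,\gamma}$ neighborhood of $\tau_0$, with equality exactly when $\tau-\tau_0$ is constant.
\end{theorem}

In axial symmetry there is a global statement. We also write $H_0$ for the scalar mean curvature of $\Sigma_0\subset\R^3$.

\begin{theorem}\label{axial}
Let $\sigma$ be axially symmetric with positive Gauss curvature. If $0$ is a critical point of $E(\Sigma,\cdot)$ and $H_0>|H|$, then $E(\Sigma,\tau)\ge E(\Sigma,0)$ for every axially symmetric $\tau\in\mathcal C$, with equality exactly when $\tau$ is constant.
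\end{theorem}

Miao, Tam and Xie \cite{mtx} proved the local minimizing property at $\tau_0=0$ by applying Reilly's formula \cite{r} to the harmonic extension of the variation; see also \cite{mt}. For general $\tau_0$, the proof in \cite{cwy} solves Jang's equation to show that nearby time functions are admissible for $\Sigma_{\tau_0}$. It then invokes the positivity theorem of \cite{wy2}, which depends on the quasi-spherical extensions of Bartnik and Shi--Tam \cite{st} and on Witten's spinor argument. Chen and Wang \cite{cw} analyzed the second variation of $E(\Sigma_{\tau_0},\cdot)$ by the same route. Chen \cite[Appendix B]{c} observed, again from the positivity theorem, that the mean curvature inequality makes the energy convex. Among recent approaches to positivity itself, that of Chow \cite{ch} uses Jang graphs, scalar-flat exteriors and spinors. That of Mondal and Yau \cite{my} avoids the positive mass theorem for a perturbative class of data, after a Jang deformation and a conformal change.

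We also deduce Theorem \ref{local} from convexity. What is new is a direct proof of the underlying second variation inequality (Theorem \ref{hessian}), which carries the method of \cite{mtx} over to arbitrary time functions. When $\tau$ is not constant, the surface $\widehat\Sigma_\tau$ moves at first order, and its rotation field contributes an extra term to the second variation. One more harmonic function controls this term. The proof uses no form of the positive mass theorem, no Jang equation, and no result of \cite{cwy} or \cite{wy2}. Apart from the Weyl embedding, which enters the definition of $E$, the only equations solved are those of Laplace and Poisson.

Section 2 contains the variation formulas and the proof of Theorem \ref{comparison}. Section 3 proves Theorem \ref{local}, without using Theorem \ref{comparison}. In section 4, Theorem \ref{axial} is reduced to a pointwise identity. The appendix checks that the Weyl embedding depends smoothly on $\tau$.

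\section{Variation formulas and the comparison theorem}

An overdot denotes $d/ds$ along a line $\tau+s\eta$ of smooth functions. Let $\hat\nabla$, $\hat\Delta$ and $\hdiv$ be the operators of $\hat\sigma$, and set
\[t=\hat\nabla\tau,\qquad p=\hat\nabla\eta,\qquad x=\Delta\tau/w.\]
Lengths and inner products of $t$ and $p$ are taken in $\hat\sigma$. It follows from the definitions that
\begin{equation}\label{basic}
\begin{gathered}
d\hat v=w\,dv,\qquad \nabla\tau=w^2t,\qquad 1-|t|^2=w^{-2},\qquad \sigma^{-1}=\hat\sigma^{-1}+w^2\,t\otimes t,\\
\dot w=w\,t\cdot p,\qquad \ddot w=|p|^2/w,\qquad \Delta\eta=w\dot x+x\dot w.
\end{gathered}
\end{equation}

\subsection{The physical term}
The functional $P(\Sigma,\cdot)$ makes sense for all smooth $\tau$. Put $k=|H|\cosh\theta=\sqrt{|H|^2+x^2}$. Then
\[P=\int_\Sigma\big[wk+\theta\Delta\tau-\alpha_H(\nabla\tau)\big]dv,\qquad \dot k=\frac{x\dot x}{k},\qquad\dot\theta=-\frac{\dot x}{k}.\]
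Since $w\dot k+\dot\theta\Delta\tau=0$ and $\dot k\dot w+\dot\theta\Delta\eta=-w\dot x^2/k$, we obtain
\begin{align}
\dot P&=\int_\Sigma\big[k\dot w-(d\theta+\alpha_H)(\nabla\eta)\big]dv,\label{P1}\\
\ddot P&=I(k),\qquad\text{where}\quad I(k)=\int_\Sigma\Big[\frac{k|p|^2}{w}-\frac{w\dot x^2}{k}\Big]dv.\label{P2}
\end{align}
The hypothesis on mean curvatures will be used through the evident monotonicity
\begin{equation}\label{mono}
I(k_1)>I(k_2)\quad\text{if $k_1>k_2>0$ and $\eta$ is not constant.}
\end{equation}

\subsection{The reference term}
To differentiate $M$ we need the Weyl embedding to vary smoothly. This is standard in the $C^\infty$ topology \cite[III.2.1]{h}. The following version is proved in the appendix.

\begin{lemma}\label{weyl}
Each $\tau_0\in\mathcal C$ has a $C^{2,\gamma}$ neighborhood whose smooth elements lie in $\mathcal C$. The embeddings can be chosen so that $\tau\mapsto\widehat X_\tau$ extends to a smooth map from this neighborhood to $C^{2,\gamma}(\Sigma,\R^3)$.
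\end{lemma}

Let $\tau\in\mathcal C$ and identify $\Sigma$ with $\widehat\Sigma_\tau$ through $\widehat X=\widehat X_\tau$. At a given point let $e_1,e_2$ be orthonormal principal directions with $e_1\times e_2=\nu$ and $\partial_i\nu=\kappa_ie_i$, where $\partial_i$ is the derivative along $e_i$. The tensor $\Pi=\widehat H\hat\sigma-\hat h$ is $\operatorname{diag}(\kappa_2,\kappa_1)$ in this frame. For $C^1$ maps $U,V,W:\Sigma\to\R^3$ define
\[(dV\times dW)(e_1,e_2)=\partial_1V\times\partial_2W-\partial_2V\times\partial_1W,\qquad [U,V,W]=\int_\Sigma U\cdot(dV\times dW).\]
The bracket is symmetric in all three arguments: in $V,W$ by inspection, and in $U,V$ by Stokes' theorem for $\det(U,V,dW)$. Here and below, integral identities involving only first derivatives extend from smooth to $C^1$ maps by approximation. In the principal frame one reads off
\begin{equation}\label{cross}
dV\times d\nu=\big(\langle\Pi,d\widehat X\cdot dV\rangle\,\nu-\Pi\,n_V\big)d\hat v,\qquad n_V=\textstyle\sum_i(\nu\cdot\partial_iV)e_i.
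\end{equation}
In particular $d\widehat X\times d\nu=\widehat H\nu\,d\hat v$, so $M=[\widehat X,\nu,\nu]$ and $[\widehat X,\nu,\dot\nu]=0$.

Let $Y=\partial_s\widehat X$. Then $\dot\nu=-n_Y$. Differentiating $d\widehat X\cdot d\widehat X=\sigma+d\tau^2$ gives, with symmetrized products,
\begin{equation}\label{linearized}
d\widehat X\cdot dY=d\tau\,d\eta,\qquad d\widehat X\cdot d\dot Y=d\eta^2-dY\cdot dY.
\end{equation}
Hence, by \eqref{cross},
\begin{align}
\dot M&=[Y,\nu,\nu]=\int_\Sigma\Pi(t,p)\,d\hat v,\label{M1}\\
\ddot M&=[\dot Y,\nu,\nu]+2[Y,\nu,\dot\nu]=\int_\Sigma\big\langle\Pi,\ d\eta^2-dY\cdot dY+2(\nu\cdot dY)^2\big\rangle\,d\hat v.\label{M2}
\end{align}

The vectors $\nu$ and $\breve e_4=w(T_0+t)$ form an orthonormal normal frame of $\Sigma_\tau$. Taking the $\nu$ and $T_0$ components of $\Delta X_\tau$, we find
\begin{equation}\label{Htau}
H_\tau=-\hat k\,\nu+x\,\breve e_4,\qquad \hat k=\operatorname{tr}_\sigma\hat h=\widehat H+w^2\hat h(t,t)>0.
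\end{equation}
Thus $H_\tau$ is spacelike exactly when $\hat k>|x|$, and in that case $\hat k=\sqrt{|H_\tau|^2+x^2}$.

\subsection{Proof of Theorem \ref{comparison}}
We first verify the known fact \cite{wy2,cwy} that $E(\Sigma_{\tau_0},\cdot)$ vanishes to first order at $\tau_0$. Take $\Sigma_{\tau_0}$ as the physical surface and $\tau=\tau_0$. By \eqref{Htau}, $k=\hat k$ and
\[e_3=\cosh\theta\,\nu+\sinh\theta\,\breve e_4,\qquad e_4=\sinh\theta\,\nu+\cosh\theta\,\breve e_4.\]
Therefore $d\theta+\alpha_{H_{\tau_0}}=\langle d\nu,\breve e_4\rangle=w\,\hat h(t,\cdot)$. As $\nabla\eta=p+w^2(t\cdot p)t$, the integrands of $P$ and $\dot P$ in \eqref{energy} and \eqref{P1} are
\[w\hat k-w^3\hat h(t,t)=w\widehat H,\qquad w\hat k\,t\cdot p-w\,\hat h(t,\nabla\eta)=w\,\Pi(t,p).\]
So $P=M$ and $\dot P=\dot M$ at $\tau_0$, as claimed.

Now consider $G=P(\Sigma_{\tau_0},\cdot)-P(\Sigma,\cdot)$. It is defined on all of $C^\infty(\Sigma)$, and equals $E(\Sigma,\cdot)-E(\Sigma_{\tau_0},\cdot)$ on $\mathcal C$. Thus $\tau_0$ is a critical point of $G$ and $G(\tau_0)=E(\Sigma,\tau_0)$. If $\eta=\tau-\tau_0$ is not constant, then $\ddot G>0$ along the whole line $\tau_0+s\eta$ by \eqref{P2} and \eqref{mono}, so $G(\tau)>G(\tau_0)$. If $\eta$ is constant, then $G(\tau)=G(\tau_0)$. \qed

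\section{Local minimizing property from Reilly's formula}

Throughout sections 3.1--3.3, $\tau\in\mathcal C$ is fixed and $H_\tau$ is spacelike. We prove the following inequality, which says that $E(\Sigma_\tau,\cdot)$ has non-negative second variation at $\tau$.

\begin{theorem}\label{hessian}
If $\tau\in\mathcal C$ and $H_\tau$ is spacelike, then $\ddot M\ge I(\hat k)$ at $\tau$, for every smooth $\eta$.
\end{theorem}

Let $\Omega\subset\R^3$ be the compact convex body bounded by $\widehat\Sigma_\tau$, and let $D$ be the Euclidean derivative.

\subsection{Extending the time function}
We first show that $\Sigma_\tau$ is achronal, by a two-point argument in the manner of Frankel \cite{f}.

\begin{lemma}\label{lip}
The function $\tau$ extends to a Lipschitz function $u$ on $\Omega$ with $|Du|\le1$.
\end{lemma}

\begin{proof}
It suffices to show that $\Phi(y,z)=\tau(z)-\tau(y)-|z-y|\le0$ on $\partial\Omega\times\partial\Omega$, for then $u(y)=\min_{z\in\partial\Omega}(\tau(z)+|z-y|)$ is such an extension.

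Suppose $\Phi$ has a positive maximum at $(y_0,z_0)$. Then $y_0\ne z_0$. Put $e=(z_0-y_0)/|z_0-y_0|$ and
\[\ell=\tau-e\cdot\widehat X=-\langle T_0+e,X_\tau\rangle.\]
The condition $d\Phi=0$ says that $d\ell=0$ at $y_0$ and $z_0$. By strict convexity, $e\cdot\nu(y_0)<0<e\cdot\nu(z_0)$. So the projection $q$ onto $e^\perp$ gives coordinates near both points, with inverses $y(q)$ and $z(q)$, and
\[\Phi(y(q),z(q))=\ell(z(q))-\ell(y(q)).\]
At both points $\sigma=|dq|^2+(e\cdot d\widehat X)^2-d\tau^2=|dq|^2$ and $d\ell=0$, so $\Delta\ell$ is the coordinate Laplacian there. Maximality gives $\Delta\ell(z_0)\le\Delta\ell(y_0)$.

On the other hand, the null vector $T_0+e$ is normal to $\Sigma_\tau$ at both points. Hence it equals $(\breve e_4+\nu)/w$ at $z_0$ and $(\breve e_4-\nu)/w$ at $y_0$. By \eqref{Htau} and $\hat k>|x|$,
\[\Delta\ell(z_0)=\frac{x+\hat k}{w}(z_0)>0>\frac{x-\hat k}{w}(y_0)=\Delta\ell(y_0),\]
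a contradiction.
\end{proof}

\subsection{Reilly's quadratic form}
Define an operator $L$ by $dV\times d\widehat X=(LV)\,d\hat v$, and a symmetric bilinear form by
\[Q(U,V)=[U,V,\widehat X]=\int_\Sigma U\cdot LV\,d\hat v,\qquad Q(V)=Q(V,V).\]
In the frame $e_1,e_2$ we have $LV=(\sum_ie_i\cdot\partial_iV)\nu-n_V$. For $V=v+b\nu$ with $v$ tangent, this gives
\begin{align}
LV&=(\hdiv v+\widehat Hb)\,\nu+\hat h\,v-\hat\nabla b,\label{L}\\
Q(V)&=\int_\Sigma\big[\widehat Hb^2+2b\,\hdiv v+\hat h(v,v)\big]d\hat v.\label{Q}
\end{align}
If $V$ is defined on $\Omega$, then $V\cdot LV=\nu\cdot\big((\operatorname{div}V)V-D_VV\big)$, and the divergence theorem gives $Q(V)=\int_\Omega\big[(\operatorname{div}V)^2-\operatorname{tr}(DV\circ DV)\big]$. In particular we have Reilly's formula
\begin{equation}\label{reilly}
Q(Df)=-\int_\Omega|D^2f|^2\qquad\text{for harmonic }f\in C^2(\Omega).
\end{equation}

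Let $\xi=\nu\times t=t_1e_2-t_2e_1$. Then $\hdiv\xi=0$, and $(\partial_\xi V)\,d\hat v=d\tau\wedge dV$ for every $V$. The next lemma is the main step.

\begin{lemma}\label{key}
Let $f\in C^2(\Omega)$ be harmonic, and let $W\in C^{1,\gamma}(\Sigma,\R^3)$ satisfy $LW=\partial_\xi(Df)$. Then $Q(W)\ge Q(Df)$.
\end{lemma}

\begin{proof}
Solve $\hat\Delta g=\hdiv W^\top$ on $\Sigma$, where $W^\top$ is the tangential part of $W$, and extend $g$ to a harmonic function in $C^{2,\gamma}(\Omega)$. The tangential part of $W-Dg$ is divergence free, so $Q(W-Dg)\ge0$ by \eqref{Q} and $\hat h>0$.

Write $f_j,g_j$ for the Cartesian partial derivatives. By Stokes' theorem, Lemma \ref{lip} and \eqref{reilly},
\[\begin{split}
2Q(W,Dg)&=2\sum_j\int_\Sigma g_j\,d\tau\wedge df_j=-2\sum_j\int_\Sigma\tau\,dg_j\wedge df_j=-2\sum_j\int_\Omega du\wedge dg_j\wedge df_j\\
&\ge-\int_\Omega\big(|D^2f|^2+|D^2g|^2\big)=Q(Df)+Q(Dg).
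\end{split}\]
Therefore $0\le Q(W)-2Q(W,Dg)+Q(Dg)\le Q(W)-Q(Df)$.
\end{proof}

\subsection{Proof of Theorem \ref{hessian}}
We express $\ddot M$ through a rotation field, as in the classical theory of infinitesimal bendings \cite[Chapter 12]{s}. By \eqref{linearized}, the symmetric part of $d\widehat X\cdot(dY-p\,d\tau)$ vanishes. So there is a unique $B\in C^{1,\gamma}(\Sigma,\R^3)$ with
\[dY=p\,d\tau+B\times d\widehat X.\]
Taking the exterior derivative gives $dB\times d\widehat X=d\tau\wedge dp$, that is,
\begin{equation}\label{LB}
LB=\partial_\xi p.
\end{equation}
Write $B=v+b\nu$ with $v$ tangent. In the principal frame,
\[\partial_1Y=t_1p+be_2-v_2\nu,\qquad\partial_2Y=t_2p-be_1+v_1\nu,\]
so the integrand of \eqref{M2} is
\[\begin{split}
&\kappa_2\big(p_1^2-t_1^2|p|^2-2bt_1p_2-b^2+v_2^2\big)+\kappa_1\big(p_2^2-t_2^2|p|^2+2bt_2p_1-b^2+v_1^2\big)\\
&\qquad=\big[\hat h(v,v)-\widehat Hb^2-2b\,\hat h(\xi,p)\big]-\hat h(p,p)+\big(\widehat H-\hat h(\xi,\xi)\big)|p|^2.
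\end{split}\]
The normal component of \eqref{LB} is $\hdiv v+\widehat Hb=-\hat h(\xi,p)$. Hence the square bracket is the integrand of $Q(B)$ in \eqref{Q}, and
\begin{equation}\label{M3}
\ddot M=Q(B)-Q(p)+\int_\Sigma\big(\widehat H-\hat h(\xi,\xi)\big)|p|^2\,d\hat v.
\end{equation}

Let $f$ be the harmonic extension of $\eta$ to $\Omega$. On $\Sigma$ write $Df=p+a\nu$, and put $W=B+a\xi$. By \eqref{L},
\[L(a\xi)=(\partial_\xi a)\nu+a\,\hat h\,\xi=\partial_\xi(a\nu).\]
Thus $LW=\partial_\xi(Df)$, and Lemma \ref{key} applies. Expanding with \eqref{Q} and \eqref{LB}, we have
\begin{equation}\label{expand}
\begin{split}
Q(W)&=Q(B)+\int_\Sigma\big[2a\,\hat\nabla^2\eta(\xi,\xi)+a^2\hat h(\xi,\xi)\big]d\hat v,\\
Q(Df)&=Q(p)+\int_\Sigma\big[2a\,\hat\Delta\eta+a^2\widehat H\big]d\hat v.
\end{split}
\end{equation}
Since $t\otimes t+\xi\otimes\xi=|t|^2\hat\sigma^{-1}$, \eqref{basic} gives $\hat\sigma^{-1}-\xi\otimes\xi=w^{-2}\sigma^{-1}$. Contract this with $\hat h$ and with $\hat\nabla^2\eta=\nabla^2\eta-(t\cdot p)\nabla^2\tau$ to get
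\[\widehat H-\hat h(\xi,\xi)=\frac{\hat k}{w^2},\qquad\hat\Delta\eta-\hat\nabla^2\eta(\xi,\xi)=\frac{\Delta\eta-x\dot w}{w^2}=\frac{\dot x}{w}.\]
Substituting \eqref{expand} into \eqref{M3}, we arrive at
\[\begin{split}
\ddot M&=Q(W)-Q(Df)+\int_\Sigma\Big[\frac{\hat k}{w}\big(|p|^2+a^2\big)+2a\dot x\Big]dv\\
&=I(\hat k)+\big(Q(W)-Q(Df)\big)+\int_\Sigma\frac{(\hat ka+w\dot x)^2}{w\hat k}\,dv\ \ge\ I(\hat k).
\end{split}\]
This proves Theorem \ref{hessian}. \qed

\subsection{Proof of Theorem \ref{local}}
By Lemma \ref{weyl}, there is a $C^{2,\gamma}$ ball about $\tau_0$ in which every smooth $\tau$ belongs to $\mathcal C$ and satisfies $\langle H_\tau,H_\tau\rangle>|H|^2$. At each such $\tau$, the vector $H_\tau$ is spacelike and $\hat k>k$. By Theorem \ref{hessian}, \eqref{P2} and \eqref{mono},
\[\ddot E=\ddot M-\ddot P\ge I(\hat k)-I(k)>0\]
for every non-constant $\eta$. So if $\tau$ lies in the ball and $\tau-\tau_0$ is not constant, then $E(\Sigma,\cdot)$ is strictly convex on the segment from $\tau_0$ to $\tau$. Its derivative vanishes at $\tau_0$, and therefore $E(\Sigma,\tau)>E(\Sigma,\tau_0)$. Adding a constant to $\tau_0$ does not change the energy. \qed

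\section{Global minimizing property in axial symmetry}

By Theorem \ref{comparison} and its equality case, Theorem \ref{axial} follows from the next lemma.

\begin{lemma}
If $\sigma$ is axially symmetric with positive Gauss curvature, then $E(\Sigma_0,\tau)\ge0$ for every axially symmetric $\tau\in\mathcal C$.
\end{lemma}

\begin{proof}
For $\Sigma_0$ the connection form vanishes. As observed in \cite{wy2}, $\theta$ is the critical point, hence the minimum, of the convex function $\vartheta\mapsto wH_0\cosh\vartheta+\vartheta\Delta\tau$. Thus
\begin{equation}\label{gauge}
P(\Sigma_0,\tau)\le\int_\Sigma\big[wH_0\cosh\vartheta-d\vartheta(\nabla\tau)\big]dv
\end{equation}
for every Lipschitz function $\vartheta$. We choose $\vartheta$ so that the integrand equals $w\widehat H$.

Write $\sigma=d\rho^2+r(\rho)^2d\phi^2$ with $0\le\rho\le l$, and let a prime denote $d/d\rho$. Then $\Sigma_0$ is a surface of revolution whose profile has unit tangent $(\cos\beta,\sin\beta)$, where $r'=\cos\beta$ and $\beta$ runs from $0$ to $\pi$ with $\beta'>0$. Define $\chi$ and $\vartheta$ by
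\[\tau'=\sin\beta\sinh\chi,\qquad w(\cosh\vartheta,\sinh\vartheta)=(\cosh\chi,\,-\cos\beta\sinh\chi).\]
This is consistent because $w^2=1+\sin^2\beta\sinh^2\chi$. At the endpoints $\tau'$ vanishes and $\sin\beta$ has simple zeros, so $\chi$ and $\vartheta$ are smooth on $[0,l]$. The surface $\widehat\Sigma_\tau$ is the surface of revolution whose profile has the same radius $r$ and speed $w$. Its velocity is therefore
\[w(\cos\hat\beta,\sin\hat\beta)=(\cos\beta,\,\sin\beta\cosh\chi).\]
Differentiating the two angles, we get
\[w^2\hat\beta'=\beta'\cosh\chi+\tau'\chi'\cos\beta,\qquad w^2\vartheta'=\tau'\beta'\cosh\chi-\chi'\cos\beta,\]
and so $\hat\beta'+\tau'\vartheta'=\beta'\cosh\chi$. Consequently
\[w\widehat H=\hat\beta'+\frac{w\sin\hat\beta}{r}=\Big(\beta'+\frac{\sin\beta}{r}\Big)\cosh\chi-\tau'\vartheta'=wH_0\cosh\vartheta-\tau'\vartheta'.\]
Now \eqref{gauge} reads $P(\Sigma_0,\tau)\le M(\tau)$.
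\end{proof}

\appendix
\section{Proof of Lemma \ref{weyl}}

To avoid a loss of derivatives, we prescribe a metric through its conformal class, curvature form and area. Compare Anderson's use of the conformal class and the mean curvature in \cite{a}. For a metric $g$ on $\Sigma$ put
\[\Psi(g)=\Big(\frac{g}{\operatorname{tr}_\sigma g},\ K_g\frac{dv_g}{dv}+\operatorname{Area}(g)\Big).\]
By Gauss--Bonnet, the second entry determines each of its two summands. Replacing $g$ by $e^{2\varphi}g$ changes $K_g\,dv_g$ by $-(\Delta_g\varphi)\,dv_g$. Hence $\Psi(g)$ determines $g$, and likewise $\delta\Psi=0$ forces $\delta g=0$.

Let $\mathcal B$ be the affine Banach space of pairs consisting of a $C^{1,\gamma}$ symmetric tensor of $\sigma$-trace one and a $C^{0,\gamma}$ function. For $Z\in C^{2,\gamma}(\Sigma,\R^3)$ near $\widehat X_{\tau_0}$, let $F(Z)=\Psi(dZ\cdot dZ)$, with $K$ computed as the product of the principal curvatures. Then $F$ is a smooth map into $\mathcal B$. Up to a compact operator and a bundle isomorphism, its derivative at $\widehat X_{\tau_0}$ is
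\[v+b\nu\longmapsto\big(\text{trace-free part of }\mathcal L_v\hat\sigma,\ -\langle\Pi,\hat\nabla^2b\rangle\big).\]
The first entry is the conformal Killing operator of the sphere, which has index $6$. The second is a scalar elliptic operator, which has index $0$. So the derivative is Fredholm of index $6$. By elliptic regularity and the previous paragraph, its kernel consists of the smooth infinitesimal isometric deformations of $\widehat\Sigma_{\tau_0}$. For a closed surface of positive curvature these are the infinitesimal rigid motions \cite[Chapter 12]{s}, a space of dimension $6$. The derivative is therefore onto, and the implicit function theorem gives a smooth local right inverse $S$ of $F$ with $S(F(\widehat X_{\tau_0}))=\widehat X_{\tau_0}$.

The Gauss curvature of $\hat\sigma$ is $w^{-2}\big(K_\sigma+w^{-2}\det_\sigma\nabla^2\tau\big)$, which involves only two derivatives of $\tau$. So it stays positive near $\tau_0$, and $\tau\mapsto\Psi(\hat\sigma)$ is smooth from $C^{2,\gamma}$ to $\mathcal B$. Set $Z_\tau=S(\Psi(\hat\sigma))$.

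If $\tau$ is smooth, then $dZ_\tau\cdot dZ_\tau=e^{2\varphi}\hat\sigma$ with $\varphi\in C^{1,\gamma}$. Gauss's equation holds weakly for $C^2$ immersions, by approximation. Equality of the curvature forms thus gives $\hat\Delta\varphi=0$ weakly, and equality of the areas gives $\varphi=0$. So $Z_\tau$ is a convex isometric embedding of $\hat\sigma$. It is smooth, by elliptic regularity for the Darboux equation satisfied by the squared distance to an interior point, and we may take $\widehat X_\tau=Z_\tau$. \qed

\end{document}
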